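\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcounter{step}
\newcommand{\step}[1]{\refstepcounter{step}\medskip\noindent(\arabic{step})~\textit{#1}\par\smallskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\im}{\mathbf{i}}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The four-qubit extraction problem for graph states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vertex-minors describe what Pauli measurements can extract from a graph
state. We determine what can be extracted on four given qubits when
arbitrary local operations, classical communication and post-selection
are allowed. For every connected graph, the closure of the set of
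obtainable states is one of thirteen explicit varieties. As a
consequence, the four-qubit GHZ and cluster states obey an
all-or-nothing law: either the target is a vertex-minor, or no protocol
has fidelity above $1/2$. For two Bell pairs the optimal fidelity is
$1/2$, $3/4$ or $1$.

We also prove that vertex-minors do not govern the extraction of Bell
pairs and GHZ states in general. They fail for two Bell pairs when
arbitrarily small errors and post-selection are allowed. For three Bell
pairs and for the eight-qubit GHZ state, they fail even for exact
deterministic protocols.
\end{abstract}

\section{Introduction}

Suppose that each vertex of a graph $G$ is a party holding one qubit of
the graph state $\ket G$. A basic problem about quantum networks is to
decide whether some given parties can end up with a prescribed state,
usually a GHZ state or a set of Bell pairs, by local operations and
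classical communication (LOCC). This problem is mostly studied for
\emph{Clifford protocols}, which use only single-qubit Clifford
operations, destructive Pauli measurements and classical communication.
For them it is a problem about graphs:

\begin{theorem}[see \cite{DW,CCM}]\label{th:vm}
Let $G,H$ be graphs with $V(H)\subseteq V(G)$. A Clifford protocol
transforms $\ket G$ into $\ket H$ if and only if $H$ is a vertex-minor
of $G$.
\end{theorem}

Dahlberg, Helsen and Wehner showed that this problem is NP-complete for
GHZ states~\cite{DHW1} and for Bell pairs~\cite{DHW2}. They also showed
that every connected target on at most three vertices can be extracted
from a connected graph~\cite{DHW1}. So four is the first interesting
size. There, Hahn, Pappa and Eisert~\cite{HPE} gave a sufficient
condition for extracting a GHZ state, and Hahn, Dahlberg, Eisert and
Pappa~\cite{HDEP} proved that no Clifford protocol extracts two
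crossing Bell pairs from a cycle.

Does Theorem~\ref{th:vm} remain true for general LOCC? For arbitrary
targets it does not, because the LU--LC conjecture is
false~\cite{JCWY}. But the targets in such counterexamples are specially
built, and to our knowledge the question was open for GHZ states and
Bell pairs. The same gap appears in the study of pairable states, where
the known optimality result for two pairs and the known characterization
by vertex-minors both assume Pauli measurements~\cite{BSSW,CMP}. Some
necessary conditions are known beyond Clifford protocols. One comes from
the local minimum degree~\cite{CMP}. The closest to our work is the
criterion of Vairogs, Hermes and Leditzky~\cite{VHL}, which is based on
the $n$-tangle and applies even when the discarded qubits are measured
jointly.

Our main result, Theorem~\ref{th:main}, describes all four-qubit states
that post-selected LOCC can approximate, starting from any connected
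graph state. There are only thirteen possible answers, whatever the size
of the graph. From this we compute in Theorem~\ref{th:fid} the optimal
fidelity for every four-qubit graph state without an isolated vertex.
For connected targets, Theorem~\ref{th:vm} holds for general LOCC in a
strong form: any fidelity above $1/2$, reached with any positive
probability, implies that the target is a vertex-minor. For two Bell
pairs the same holds with threshold $3/4$, unless the graph state
approximates \emph{every} four-qubit state. The proofs remove the other
vertices one at a time. At each vertex we compare the degree of a
polynomial invariant with its zeros among the six Pauli eigenvectors.

Section~\ref{s:ex} shows that the exception for two Bell pairs does
occur, on eight vertices. It also answers the question above in the
negative, for three Bell pairs and for the GHZ state on eight qubits.

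Two points about four qubits are not settled here. In the exceptional
case we obtain fidelities arbitrarily close to $1$, possibly with success
probability tending to $0$, and we do not know whether fidelity exactly
$1$ can occur. Also, the distinction between $3/4$ and $1$ is given by an
explicit polynomial identity, for which we have no purely
graph-theoretic equivalent.

\subsection*{Notation}

Graphs are finite, simple and labelled. \emph{Local complementation} at
$v$ complements the subgraph induced by the neighbors of $v$. A
\emph{vertex-minor} is obtained by local complementations and vertex
deletions. The state $\ket G$ is the unit vector fixed, for every vertex
$v$, by the operator that acts as $X$ on $v$ and as $Z$ on its
neighbors. Two states are \emph{equivalent} if they differ by
single-qubit Clifford operations. We write $\im=\sqrt{-1}$.

We use the following standard facts, see~\cite{HEB,VDD,DW}. Every
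stabilizer state is equivalent to a graph state. Two graph states are
equivalent if and only if their graphs are related by local
complementations. The Schmidt rank of $\ket G$ across a cut is $2^\rho$,
where $\rho$ is the binary rank of the adjacency matrix of the cut. For
a vertex $v$ and $p\in\{X,Y,Z\}$, there is a vertex-minor $G/(v,p)$ on
$V(G)\setminus\{v\}$ such that every possible outcome of measuring $p$
at $v$ leaves a state equivalent to $\ket{G/(v,p)}$. Up to local
complementations, all vertex-minors arise by repeating this operation.

Unless stated otherwise, a graph has four \emph{terminals}
$T=\{a,b,c,d\}$, and its vertex-minors keep them. The set of the other
vertices is $N$. The pairings $ab|cd$, $ac|bd$, $ad|bc$ are numbered
$1,2,3$, and $i,j,k$ always denote these three numbers in some order.
We consider seven graphs on $T$:
\begin{itemize}
\item the complete graph $K$, whose state is equivalent to that of a
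star and to the GHZ state;
\item the perfect matching $B_i$ given by pairing $i$ (two Bell pairs);
\item a path $P_i$ whose end edges form $B_i$ (a cluster state).
\end{itemize}
Up to local complementations, every graph on $T$ without an isolated
vertex is one of these~\cite{HEB}.

\section{Main results}\label{s:main}

Let $W=(\C^2)^{\otimes T}$. Given linear forms $\varphi=(\varphi_v)_{v\in
N}$ on $\C^2$, put
\[
\psi_G(\varphi)=\Big(\bigotimes_{v\in N}\varphi_v\Big)\ket G\in W .
\]
Let $\E(G)$ be the closure of the set of all vectors $(A_a\otimes
A_b\otimes A_c\otimes A_d)\,\psi_G(\varphi)$, where the $A_t$ are
$2\times2$ matrices. Each non-zero vector of this form is obtained by
LOCC with positive probability. Conversely, each branch of an LOCC
protocol applies a product operator, so a post-selected output on $T$ is
a mixture of such vectors. The supremum of the fidelity with $\ket H$
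over all post-selected protocols is therefore
\[
F(G,H)=\max\{|\langle H|\psi\rangle|^2:\ \psi\in\E(G),\ \|\psi\|=1\}.
\]
As the closure of the image of a polynomial map, $\E(G)$ is an
irreducible algebraic cone. If $H$ is a vertex-minor of $G$, then
$\E(H)\subseteq\E(G)$.

We now introduce the equations of these cones. They are classical,
see~\cite{VDDV,LT}. Let $\varepsilon$ be the determinant form on $\C^2$.
The \emph{magic basis}
\[
\Phi=\tfrac{\ket{00}+\ket{11}}{\sqrt2},\quad
\im\tfrac{\ket{00}-\ket{11}}{\sqrt2},\quad
\im\tfrac{\ket{01}+\ket{10}}{\sqrt2},\quad
\tfrac{\ket{01}-\ket{10}}{\sqrt2}
\]
is orthonormal both for the Hermitian product and for the symmetric form
$\varepsilon\otimes\varepsilon$. Using it on both pairs of pairing $i$,
we write $\psi\in W$ as a $4\times4$ matrix $M_i=M_i(\psi)$. The group
$\Gamma=\mathrm{SL}_2(\C)^4$ acts on $M_i$ as
$\mathrm{SO}_4(\C)\times\mathrm{SO}_4(\C)$, by left and right
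multiplication. Put $S_i=M_iM_i^{\top}$ and
\[
h=\tr S_i,\qquad d_i=\det M_i,\qquad
f_i=\tr\big((S_i-\tfrac h4I)^3\big).
\]
These polynomials have degrees $2,4,6$. Note that
$h=\varepsilon^{\otimes4}(\psi,\psi)$ does not depend on $i$. Let $g_i$
be the second elementary symmetric function of the eigenvalues of $S_i$,
and let $\mu_i=(h,g_i,d_i,f_i):W\to\C^4$.

An \emph{invariant} is a non-constant homogeneous polynomial $Q$ on $W$
fixed by $\Gamma$. Applying the matrices $A_t$ multiplies $Q$ by a power
of $\prod_t\det A_t$. So $Q$ is zero on $\E(G)$ if and only if
$Q\circ\psi_G$ is the zero polynomial. In this case we say that $Q$
\emph{vanishes on $G$}, and otherwise that it \emph{survives in $G$}.
The first lemma is proved in Section~\ref{s:alg}.

\begin{lemma}\label{l:inv}
\begin{enumerate}
\item[(a)] Every invariant is a polynomial in the coordinates of $\mu_i$.
\item[(b)] If $\rk M_j(\psi)\le2$, then $f_i$ and its first derivatives
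are zero at $\psi$.
\item[(c)] Among $h,d_1,d_2,d_3,f_1,f_2,f_3$, the invariants that
survive in a graph on $T$ are as follows.
\[
\begin{array}{c|c|c|c}
K & P_i & B_i & \text{a graph with an isolated vertex}\\\hline
h & d_j,\ d_k & h,\ d_j,\ d_k,\ f_i & \text{none}
\end{array}
\]
\item[(d)] A state with $h=0$ has fidelity at most $1/2$ with $\ket K$
and with $\ket{B_i}$. A state with $\rk M_j\le2$ has fidelity at most
$1/2$ with $\ket{P_i}$ and with $\ket{B_i}$. The maximum fidelity with
$\ket{B_i}$ of a state with $f_i=0$ is $3/4$.
\end{enumerate}
\end{lemma}

Let $r(G)$ be the dimension of the closure of $\mu_i(\E(G))$. By
Lemma~\ref{l:inv}(a), it does not depend on $i$. It is at least $1$ as
soon as some invariant survives in $G$. Since the closure is
irreducible, we have:
\begin{equation}\tag{$*$}\label{eq:jump}
\parbox{0.82\textwidth}{if an invariant survives in $G$ and vanishes on
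a vertex-minor $H$ of $G$, then $r(G)>r(H)$.}
\end{equation}
The next lemma, also proved in Section~\ref{s:alg}, recovers $\E(G)$ from
such information.

\begin{lemma}\label{l:lift}
\begin{enumerate}
\item[(a)] Let $J\subseteq\{h,f_i\}$. If the members of $J$ vanish on
$G$ and $r(G)\ge4-|J|$, then $\E(G)$ is the set of common zeros of $J$.
\item[(b)] Suppose that $\rk M_i\le2$ on $\E(G)$ and that $P_i$ is a
vertex-minor of $G$. Then $\E(G)=\E(P_i)$ if $h$ vanishes on $G$, and
$\E(G)=\{\rk M_i\le2\}$ otherwise.
\end{enumerate}
\end{lemma}

For $v\in N$, we say that $p\in\{X,Y,Z\}$ \emph{kills $Q$ at $v$} if $Q$
vanishes on $G/(v,p)$. The invariants of degree at most four are
controlled by vertex-minors, as we show in Section~\ref{s:vm}:

\begin{lemma}\label{l:vm}
Let $G$ be a graph.
\begin{enumerate}
\item[(a)] If $d_i$ vanishes on $G$, then $\rk M_i\le2$ on $\E(G)$.
\item[(b)] If one of $h,d_1,d_2,d_3$ survives in $G$, then at each $v\in
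N$ at most one of $X,Y,Z$ kills it.
\item[(c)] If one or two of $h,d_1,d_2,d_3$ survive in $G$, then they
survive in a common vertex-minor with vertex set $T$.
\item[(d)] If $B_i$ is a vertex-minor of $G$ and some path of $G$ joins
its two pairs, then $G$ has a vertex-minor $L_i$ that is a five-vertex
path whose end edges form $B_i$. Both $P_i$ and $K$ are vertex-minors of
$L_i$.
\item[(e)] Suppose that $G$ is connected. Then it has a connected
vertex-minor on any non-empty set of vertices. Moreover $K$ is a
vertex-minor if and only if $h$ survives, and $P_i$ is a vertex-minor if
and only if $d_j$ and $d_k$ survive.
\end{enumerate}
\end{lemma}

The last lemma is the core of the argument. Its proof is in
Section~\ref{s:dim}.

\begin{lemma}\label{l:dim}
Suppose that $d_1,d_2,d_3$ survive in $G$. Then:
\begin{enumerate}
\item[(a)] $r(G)\ge2$;
\item[(b)] if $h$ vanishes on $G$ and some $f_i$ survives, then
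$r(G)\ge3$;
\item[(c)] if $h$ survives in $G$, then $\E(G)\supseteq\{f_k=0\}$ for
some $k$.
\end{enumerate}
\end{lemma}

These lemmas give the classification.

\begin{theorem}\label{th:main}
Let $G$ be a connected graph with four terminals. Exactly one of the
following holds.
\begin{enumerate}
\item[(1)] All of $d_1,d_2,d_3$ vanish on $G$, and $\E(G)=\E(K)$.
\item[(2)] Exactly one of them, $d_i$, vanishes. Then $\E(G)=\E(P_i)$ if
$h$ vanishes, and $\E(G)=\{\rk M_i\le2\}$ if $h$ survives.
\item[(3)] All of them survive and $h$ vanishes. Then $\E(G)$ is
$\{h=f_1=f_2=f_3=0\}$ or $\{h=0\}$.
\item[(4)] All of them survive and so does $h$. Then $\E(G)$ is
$\{f_k=0\}$ for some $k$, or the whole space $W$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{l:vm}(c) and~\ref{l:inv}(c), if one of $d_1,d_2,d_3$
survives then at least two do. So the four cases are exhaustive.

In case (1), the three matrices $M_i$ have rank at most $2$ on $\E(G)$.
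Landsberg and Manivel~\cite{LM} proved that a tensor all of whose
flattenings have rank at most $2$ is a limit of sums of two product
tensors. Such sums are images of the GHZ state under local operators, so
$\E(G)\subseteq\E(K)$. By Lemma~\ref{l:vm}(e), $G$ has a connected
vertex-minor on $T$. It is equivalent to no $P_i$, so it is equivalent
to $K$, and equality holds.

Case (2) follows from Lemma~\ref{l:vm}(a),(e) and Lemma~\ref{l:lift}(b).

In case (3), suppose first that all the $f_i$ vanish. By
Lemmas~\ref{l:dim}(a) and~\ref{l:lift}(a), $\E(G)=\{h=f_1=0\}$, and
$f_2,f_3$ are zero on this set. If some $f_i$ survives, then
Lemmas~\ref{l:dim}(b) and~\ref{l:lift}(a) give $\E(G)=\{h=0\}$.

In case (4), the irreducible variety $\E(G)$ contains a hypersurface
$\{f_k=0\}$ by Lemma~\ref{l:dim}(c). So it equals this hypersurface or
$W$.
\end{proof}

This list has $1+6+2+4=13$ entries. We check in Section~\ref{s:ex} that
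all of them occur.

\begin{theorem}\label{th:fid}
Let $G$ be a connected graph with four terminals.
\begin{enumerate}
\item[(1)] Let $H$ be $K$ or $P_i$. Then $F(G,H)=1$ if $H$ is a
vertex-minor of $G$, and $F(G,H)=1/2$ otherwise.
\item[(2)] If one of $K,P_i$ is not a vertex-minor of $G$, then
$F(G,B_i)=1/2$. If both are, then $F(G,B_i)=3/4$ when $f_i$ vanishes on
$G$, and $F(G,B_i)=1$ when it survives.
\item[(3)] If $F(G,B_i)>3/4$, then $B_i$ is a vertex-minor of $G$ or
$\E(G)=W$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $i=1$ and that $P_1$ is the path $b\,a\,c\,d$. By
Lemma~\ref{l:vm}(e), the edge $cd$ is a vertex-minor of $G$ on
$\{c,d\}$. So $\E(G)$ contains $\ket0_a\ket+_b\ket{K_2}_{cd}$, which has
fidelity $1/2$ with $\ket{P_1}$ and with $\ket{B_1}$. It also contains
all product states, one of which has fidelity $1/2$ with $\ket K$.

If $K$ is not a vertex-minor, then $h$ vanishes. If $P_1$ is not a
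vertex-minor, then $M_2$ or $M_3$ has rank at most $2$ on all of
$\E(G)$. With Lemma~\ref{l:inv}(d), this proves (1) and the first
sentence of (2).

Now let both $K$ and $P_1$ be vertex-minors, so that $h,d_2,d_3$
survive. If $B_1$ is a vertex-minor, then $f_1$ survives and
$F(G,B_1)=1$. Otherwise, Lemma~\ref{l:vm}(c) applied to $h,d_2$ and to
$h,d_3$ shows that $B_3$ and $B_2$ are vertex-minors. Hence
$d_1,f_2,f_3$ survive as well. By Theorem~\ref{th:main}, $\E(G)$ is
$\{f_1=0\}$ or $W$, and $F(G,B_1)$ is $3/4$ or $1$ respectively.
\end{proof}

\section{Proof of Lemmas~\ref{l:inv} and~\ref{l:lift}}\label{s:alg}
\setcounter{step}{0}

We may assume $i=1$, and we write $M,S,\mu$ for $M_1,S_1,\mu_1$. Let
$D\subseteq W$ be the space of vectors for which $M$ is diagonal. Note
that $\mu$ determines $\det M$ and the characteristic polynomial of $S$,
and conversely. The first step is the generic case of the normal form
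of~\cite{VDDV}.

\step{Suppose that $M$ has rank $m\in\{2,4\}$ and that $S$ has $m$
distinct non-zero eigenvalues. Then the $\Gamma$-orbit of $M$ meets $D$.
Among matrices with these properties, the orbit is determined by
$\mu$.}\label{c:svd}

The non-zero eigenvalues $s_1,\dots,s_m$ are simple. The generalized
eigenspaces of a symmetric matrix are mutually orthogonal for the
standard bilinear form. So there are eigenvectors $u_1,\dots,u_m$ that
are orthonormal for this form, and they span the image of $M$. Choose
$t_l$ with $t_l^2=s_l$ and put $w_l=M^{\top}u_l/t_l$. The $w_l$ are
orthonormal and $M=\sum_lt_lu_lw_l^{\top}$. Extend both families to
orthonormal bases. After changing the signs of $u_1$, $w_1$ and $t_1$ as
needed, both bases have determinant $1$. Finally, two diagonal matrices
are in the same orbit if they differ by a permutation and an even number
of sign changes. This proves~(\ref{c:svd}).

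\medskip
By~(\ref{c:svd}), the orbits that meet $D$ are dense in $W$, so an
invariant is determined by its restriction to $D$. This restriction is
unchanged by permutations and even sign changes of the entries $t_l$.
Hence it is a polynomial in $t_1t_2t_3t_4$ and the symmetric functions
of the $t_l^2$. This proves Lemma~\ref{l:inv}(a).

For linear forms $x,y$ on the qubits $a,b$, let $\psi(x,y)$ be the
$2\times2$ matrix, indexed by the qubits $c,d$, obtained by contracting
$\psi$ with $x\otimes y$. The function $\beta(x,y)=\det\psi(x,y)$ is
quadratic in $x$ and in $y$. Let $C(\psi)$ be its $3\times3$ matrix of
coefficients.

\step{The polynomial $\det C$ is a non-zero constant multiple of
$f_1$.}\label{c:C}

Let $\xi\in\C^4$ list the values of $x\otimes y$ on the magic basis.
Then $\beta=\frac12\xi^{\top}S\xi$ and $\xi^{\top}\xi=0$. So $C$ is a
linear function of $S-\frac h4I$. Moreover $\det C$ is fixed by
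$\Gamma$. On $D$ it is therefore a symmetric cubic form in the diagonal
entries of $S-\frac h4I$. These entries sum to zero, so it is a multiple
of the sum of their cubes. The multiple is not zero, because
$\Phi\otimes\Phi$ gives $\beta=\frac14(x_0y_0+x_1y_1)^2$, whose matrix
is non-singular. This proves~(\ref{c:C}).

\medskip
Suppose that $\rk M_2(\psi)\le2$. Then $\psi=u_1\otimes w_1+u_2\otimes
w_2$, with the $u_l$ on $a,c$ and the $w_l$ on $b,d$. So
$\psi(x,y)=U(x)V(y)^{\top}$ for $2\times2$ matrices $U(x),V(y)$ that are
linear in their arguments. Hence $\beta=\det U(x)\det V(y)$ and $\rk
C\le1$. All cofactors of $C$ are zero, so $\det C$ and its first
derivatives are zero. The case of $M_3$ is symmetric. This proves
Lemma~\ref{l:inv}(b).

For Lemma~\ref{l:inv}(c), the entries $d_i$ follow from the Schmidt
ranks. The vanishing of the $f_i$ follows from~(b), except that of $f_i$
on $P_i$ and the case of $B_i$. We have $h=0$ when a qubit is
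unentangled, and $|h|=1$ for the GHZ state. For $\Phi\otimes\Phi$ we
have $M=\diag(1,0,0,0)$, so $h=1$ and $f_1=3/8$. The state $\ket{P_i}$
is fixed by a product of three Pauli matrices. Each has determinant
$-1$, so $h=-h=0$. It remains to observe:

\step{If $\rk M\le2$ and $h=0$, then $f_1=0$.}\label{c:rk}

Indeed, the eigenvalues of $S$ are then $s,-s,0,0$ for some $s$.

\medskip
We turn to Lemma~\ref{l:inv}(d). In the coordinates given by the entries
of $M$, the form $h$ is the sum of the squares. A unit vector $\tau$
with $|h(\tau)|=1$, such as $\ket K$ or $\ket{B_i}$, is thus real up to
a phase. A unit vector with $h=0$ is $u+\im w$, where $u,w$ are real,
orthogonal and of squared norm $1/2$. Its fidelity with $\tau$ is
$(\tau\cdot u)^2+(\tau\cdot w)^2\le1/2$. The second assertion holds
because $\ket{P_i}$ and $\ket{B_i}$ have four equal Schmidt coefficients
across pairing $j$.

For the third assertion, replace $\ket{B_1}$ by $\Phi\otimes\Phi$. Let
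$\psi=\sum_{s,t}\ket{st}\otimes\psi_{st}$ be a unit vector with $f_1=0$,
where the $\psi_{st}$ are $2\times2$ matrices. By~(\ref{c:C}), some
non-zero linear functional on quadratic forms annihilates
$\beta(\cdot,y)$ for every $y$. By the Takagi factorization of complex
symmetric matrices, it has the form $q\mapsto\lambda
q(x)+\lambda'q(x')$, with $x,x'$ orthonormal, $\lambda>0$ and
$\lambda\ge\lambda'\ge0$. Unitaries $U\otimes\overline U$ on $a,b$ fix
$\Phi$, so we may assume that $x,x'$ are the coordinate forms. Then
$|\det\psi_{00}|\le|\det\psi_{10}|$. With Frobenius norms, put
$\sigma=\|\psi_{00}\|^2+\|\psi_{10}\|^2$. We get
\[
|\tr\psi_{00}|^2\le\|\psi_{00}\|^2+2|\det\psi_{00}|\le\sigma,
\qquad
|\tr\psi_{11}|^2\le2\|\psi_{11}\|^2\le2(1-\sigma).
\]
By the Cauchy--Schwarz inequality, the fidelity is
\[
\tfrac14|\tr\psi_{00}+\tr\psi_{11}|^2
\le\tfrac14\big(\sqrt\sigma+\sqrt{2(1-\sigma)}\big)^2\le\tfrac34 .
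\]
Equality holds for $(\ket{0000}+\ket{1100}+\ket{1111})/\sqrt3$. For this
state $\beta$ has no term in $x_0^2$, so $f_1=0$. This completes the
proof of Lemma~\ref{l:inv}.

\step{The restriction of $\mu$ to any translate of $D$ has finite
fibers. Every fiber of $\mu$ in $W$ has dimension at most
$12$.}\label{c:fib}

On a translate of $D$, the leading forms of the four coordinates of
$\mu$ are their restrictions to $D$, whose only common zero is $0$. So
the equations of a fiber have no solution at infinity, and hence
finitely many solutions. A fiber in $W$ therefore projects with finite
fibers to the $12$-dimensional space $W/D$. This proves~(\ref{c:fib}).

\medskip
We now prove Lemma~\ref{l:lift}(a). Let $\Lambda\subseteq\C^4$ be the
coordinate subspace defined by $J$, and let $\mathcal
Z=\mu^{-1}(\Lambda)$. Call a point of $\C^4$ \emph{regular} if it
corresponds to four distinct non-zero eigenvalues of $S$. This is an
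open condition, and $\diag(1,\im,2,2\im)$ gives a regular point of
$\Lambda$. The constructible set $\mu(\E(G))$ is dense in $\Lambda$, so
it contains a non-empty open subset $\Lambda_0$ of $\Lambda$ made of
regular points. By~(\ref{c:svd}), $\mu^{-1}(\Lambda_0)\subseteq\E(G)$.
By~(\ref{c:fib}), the rest of $\mathcal Z$ has dimension at most
$15-|J|$. But every component of $\mathcal Z$ has dimension at least
$16-|J|$. So $\mu^{-1}(\Lambda_0)$ is dense in $\mathcal Z$, and
$\E(G)=\mathcal Z$.

For Lemma~\ref{l:lift}(b), note that $g_1$ survives in $P_1$. Otherwise
$\mu(\ket{P_1})=0$, although $d_2$ survives in $P_1$. If $h$ vanishes on
$G$, then by~(\ref{c:svd}) all points of $\E(G)$ with $g_1\ne0$ lie, up
to a scalar, in the orbit of $\diag(1,\im,0,0)$. These points are dense
in $\E(G)$ and include $\ket{P_1}$. So $\E(G)=\E(P_1)$.

If $h$ survives, then $r(G)\ge2$ by~\eqref{eq:jump}. On matrices of rank
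at most $2$, the map $\mu$ is a polynomial function of $(h,g_1)$. So
$(h,g_1)$ takes a dense set of values on $\E(G)$. By~(\ref{c:svd}),
$\E(G)$ contains $\diag(t_1,t_2,0,0)$ for a dense set of pairs
$(t_1,t_2)$, and hence for all pairs. By~(\ref{c:svd}) again, it
contains a non-empty open subset of the irreducible variety $\{\rk
M\le2\}$, and so all of it. This completes the proof of
Lemma~\ref{l:lift}.

\section{Proof of Lemma~\ref{l:vm}}\label{s:vm}
\setcounter{step}{0}

For $p\in\{X,Y,Z\}$, the two outcomes of measuring $p$ are two linear
forms on $\C^2$, which we call the \emph{$p$-points}. These six
\emph{Pauli points} are pairwise non-proportional. If $Q$ is homogeneous
of degree $m$, then $Q\circ\psi_G$ is a binary form of degree $m$ in each
variable $\varphi_v$. For an invariant $Q$, to say that $p$ kills $Q$ at
$v$ means that both $p$-points are roots of this form, for all values of
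the other variables.

\step{If $Q$ is homogeneous of degree at most $5$, and
$Q(\psi_G(\varphi))=0$ whenever all the $\varphi_v$ are Pauli points,
then $Q\circ\psi_G=0$.}\label{c:int}

A binary form of degree at most $5$ with six distinct roots is zero.
Applying this to one variable after another proves~(\ref{c:int}).

\medskip
When all the $\varphi_v$ are Pauli points, $\psi_G(\varphi)$ is a
multiple of a stabilizer state, so its matrix $M_i$ has rank $0$, $1$,
$2$ or $4$. If $d_i$ vanishes on $G$, this rank is at most $2$.
By~(\ref{c:int}), the $3\times3$ minors of $M_i(\psi_G(\varphi))$ are
then zero for all $\varphi$. Local operators and limits preserve this
bound on the rank, and (a) follows.

If two Pauli matrices kill $h$ at $v$, then a binary quadratic form has
four roots, so $h$ vanishes on $G$. Suppose that $p$ kills $d_i$ at $v$.
By (a) applied to $G/(v,p)$, the matrix $M_i$ has rank at most $2$ at
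both $p$-points. So both are multiple roots of its determinant. Two such
Pauli matrices would give a quartic eight roots, counted with
multiplicity. This proves (b). (For $d_i$, this is a polynomial version
of a known property of cut-rank connectivity, see~\cite{Oum}.)

By (b), at each vertex of $N$ one of $X,Y,Z$ kills neither of two given
surviving invariants. So (c) follows by induction on $|N|$.

For (d), let $i=1$. Local complementations preserve components, so we
may assume that $T$ induces $B_1$ in $G$. Take a shortest path from
$\{a,b\}$ to $\{c,d\}$, with interior $u_1,\dots,u_m$, and delete all
other vertices of $N$. If $u_1$ is adjacent to both $a$ and $b$, a local
complementation at $a$ removes the edge $bu_1$. We treat $u_m$ likewise.
The graph is now a path with end edges $ab$ and $cd$. As long as
$m\ge2$, we shorten it by complementing at $u_1$ and deleting $u_1$.
This gives $L_1$, say $b\,a\,u\,c\,d$. Complementing at $u$ and deleting
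$u$ gives $P_1$. Complementing at $u$, $c$, $u$ in turn and deleting $u$
gives the star with center $a$, as in~\cite{HPE}. This proves (d).

For (e), let $v$ be a vertex of a connected graph on at least two
vertices. If $v$ is not a cutvertex, delete it. Otherwise its neighbors
induce a disconnected graph, which becomes connected after complementing
at $v$; so $v$ can then be deleted without disconnecting the graph.
Repeating this proves the first assertion.

If $h$ survives in $G$, then by (c) and Lemma~\ref{l:inv}(c), $K$ or
some $B_l$ is a vertex-minor. If $d_j,d_k$ survive, then in the same way
$P_i$ or $B_i$ is a vertex-minor. In both cases (d) gives the required
graph. The converses follow from Lemma~\ref{l:inv}(c). This completes
the proof of Lemma~\ref{l:vm}.

\section{Proof of Lemma~\ref{l:dim}}\label{s:dim}
\setcounter{step}{0}

The invariants $f_i$ have degree $6$, so they can survive in a graph
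while all three Pauli matrices kill them at a vertex. We control them
through multiplicities. The following holds in any graph $H$.

\step{If $p$ kills $d_j$ at $v$, then both $p$-points are roots of
multiplicity at least $2$ of $f_i\circ\psi_H$, viewed as a form in
$\varphi_v$.}\label{c:dbl}

This follows from Lemma~\ref{l:vm}(a), applied to $H/(v,p)$, and
Lemma~\ref{l:inv}(b).

\step{If $d_1,d_2,d_3$ survive in a graph $H$, then
$r(H)\ge2$.}\label{c:two}

By Lemma~\ref{l:vm}(c), $d_1$ survives in a vertex-minor $H'$ with
vertex set $T$, so $r(H')\ge1$. By Lemma~\ref{l:inv}(c), one of
$d_2,d_3$ vanishes on $H'$. Now~\eqref{eq:jump} proves~(\ref{c:two}),
and hence (a).

\step{If $h$ vanishes on $G$ and $f_i$ survives, then
$r(G)\ge3$.}\label{c:three}

Let $H$ be a smallest vertex-minor of $G$ in which $f_i$ survives. Since
$h$ vanishes on $H$, Lemma~\ref{l:inv}(c) shows that $H$ has a
non-terminal vertex $v$. By minimality, each of $X,Y,Z$ kills $f_i$ at
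$v$. For generic values of the other variables, $f_i\circ\psi_H$ is thus
a non-zero sextic in $\varphi_v$ with six distinct roots. These roots
are simple. By~(\ref{c:dbl}), no Pauli matrix kills $d_j$ or $d_k$ at
$v$.

Also $d_i$ survives in $H$. Otherwise $\rk M_i\le2$ and $h=0$ on
$\E(H)$, and $f_i$ would vanish by~(\ref{c:rk}) of Section~\ref{s:alg}.
By Lemma~\ref{l:vm}(b), some $p$ does not kill $d_i$ at $v$. So
$d_1,d_2,d_3$ all survive in $H/(v,p)$, while $f_i$ vanishes on it.
By~(\ref{c:two}) and~\eqref{eq:jump}, $r(G)\ge r(H)\ge3$. This
proves~(\ref{c:three}), and hence (b).

\medskip
For (c), let $H$ be a smallest vertex-minor of $G$ in which
$h,d_1,d_2,d_3$ all survive. By Lemma~\ref{l:inv}(c), it has a
non-terminal vertex $v$. By Lemma~\ref{l:vm}(b), two distinct Pauli
matrices $p,q$ do not kill $h$ at $v$. By minimality, each of them kills
one of $d_1,d_2,d_3$, and by Lemma~\ref{l:vm}(b) they do not kill the
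same one. Say that $p$ kills $d_i$ and $q$ kills $d_j$.

\step{The invariant $f_k$ vanishes on $H$.}\label{c:fk}

By~(\ref{c:dbl}), the two $p$-points and the two $q$-points are multiple
roots of $f_k\circ\psi_H$ as a form in $\varphi_v$. A non-zero sextic
cannot have four multiple roots. This proves~(\ref{c:fk}).

\step{We have $r(H)\ge3$.}\label{c:rH}

In $H/(v,p)$, the invariants $h$ and $d_j$ survive and $d_i$ vanishes.
By Lemmas~\ref{l:vm}(c) and~\ref{l:inv}(c), $B_i$ is a vertex-minor of
$H$. Some path of $H$ joins the two pairs of $B_i$, since otherwise
$M_i$ would have rank at most $1$ on $\E(H)$. By Lemma~\ref{l:vm}(d),
$L_i$ is a vertex-minor of $H$.

We apply~\eqref{eq:jump} twice. First, $h$ vanishes on $P_i$ and
survives in $L_i$, so $r(L_i)>r(P_i)\ge1$. Second, $\ket{L_i}$ has
Schmidt rank $2$ between an end edge and the rest. So $d_i$ vanishes on
$L_i$, while it survives in $H$. Hence $r(H)>r(L_i)$. This
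proves~(\ref{c:rH}).

\medskip
By~(\ref{c:fk}), (\ref{c:rH}) and Lemma~\ref{l:lift}(a), we have
$\E(H)=\{f_k=0\}$. Since $\E(H)\subseteq\E(G)$, this completes the proof
of Lemma~\ref{l:dim}.

\section{Cycles and counterexamples}\label{s:ex}

We first extend the theorem of~\cite{HDEP} on cycles to all protocols.
That the underlying tensor networks fill a sextic hypersurface was shown
by Bernardi, De Lazzari and Gesmundo~\cite{BDG}.

\begin{theorem}\label{th:cycle}
If $G$ is a cycle through $a,c,b,d$ in this order, then $f_1$ vanishes
on $G$. Hence $F(G,B_1)\le3/4$.
\end{theorem}

\begin{proof}
The amplitudes of $\ket G$ are products of one factor for each edge. So
for $\psi=\psi_G(\varphi)$, the entries of the matrix $\psi(x,y)$ of
Section~\ref{s:alg} have the form $\tr\big(U(x)R_sV(y)R'_t\big)$, for
$s,t\in\{0,1\}$. Here all matrices are $2\times2$, and $U,V$ are linear
in $x,y$. Thus $\beta(x,y)$ is a fixed matrix coefficient of the second
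exterior power of $U\otimes V^{\top}$. This power is
\[
(\det V)\,\mathrm{Sym}^2U\ \oplus\ (\det U)\,\mathrm{Sym}^2V^{\top}.
\]
So $\beta$ is a sum of two products of a form in $x$ and a form in $y$.
Hence $\rk C\le2$ and $f_1=0$. The bound follows from
Lemma~\ref{l:inv}(d).
\end{proof}

Next, the second outcome of Theorem~\ref{th:fid}(3) cannot be dropped.

\begin{theorem}\label{th:eight}
There is a graph $G$ on eight vertices such that $\E(G)=W$, so that
$F(G,B_1)=1$, although $B_1$ is not a vertex-minor of $G$.
\end{theorem}

\begin{proof}
We write a Pauli operator, up to a phase, as its part on
$N=\{1,2,3,4\}$ followed by its part on $a,b,c,d$. The operators
\[
\begin{array}{ll@{\qquad}ll}
w_1:&XIII\,|\,YZXI & w_5:&ZIIZ\,|\,YXIZ\\
w_2:&IXII\,|\,ZXIY & w_6:&IZZI\,|\,XYIZ\\
w_3:&IIXI\,|\,IXYI & w_7:&IIZZ\,|\,XXXX\\
w_4:&IIIX\,|\,YIIX & w_8:&IIII\,|\,ZZZZ
\end{array}
\]
commute and are independent. Let $G$ be a graph whose state is
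equivalent to the state that they fix; we compute with the latter. When
some qubits are measured in Pauli bases, the stabilizer of the other
qubits consists, up to signs, of the restrictions of those stabilizers
that act on each measured qubit as $I$ or as the measured matrix. We
need the products
\[
\begin{array}{l@{\qquad}l}
w_1w_2w_3w_4w_8=XXXX\,|\,IIII, & w_5w_6=ZZZZ\,|\,ZZII,\\
w_3w_4w_7=IIYY\,|\,ZIZI, & w_2w_3w_6=IYYI\,|\,YYYX.
\end{array}
\]
A stabilizer that is trivial on $T$ commutes with the parts on $N$ of
$w_1,\dots,w_7$. So it is the identity or $XXXX\,|\,IIII$. Hence the
only stabilizers that act as $ZZII$ on $T$ are $ZZZZ\,|\,ZZII$ and
$YYYY\,|\,ZZII$.

Suppose that a Pauli measurement of $N$ leaves a state equivalent to
$\ket{B_1}$. Its stabilizer is a product of two groups, on $ab$ and on
$cd$, and has no element acting on exactly one qubit of a pair. It
contains $ZZZZ$, and therefore $ZZII$. So all of $N$ is measured in $Z$,
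or all of $N$ in $Y$. But then the stabilizer contains $XYIZ$ or $ZIZI$
respectively, a contradiction. So $B_1$ is not a vertex-minor.

Measuring all of $N$ in $Y$ leaves the stabilizers $ZZZZ$, $ZZII$,
$ZIZI$, $YYYX$, which define a GHZ state. So $h$ survives in $G$.

Now measure the qubits $3$ and $4$ in $Z$. This gives a vertex-minor $H$
whose stabilizer is generated by the restrictions of
$w_1,w_2,w_5,w_6,w_7,w_8$. The vectors $\psi_H(\varphi)$ lie in a common
eigenspace of $XXXX$ and $ZZZZ$. After a Pauli operator on $T$, this
eigenspace is the space $D$ of Section~\ref{s:alg}. The first four
generators act on $\{1,2\}$ as $XI,IX,ZI,IZ$, so no non-trivial
stabilizer is supported on $\{1,2\}$. Hence these two qubits are
maximally entangled with $T$, and $\varphi_1\otimes\varphi_2\mapsto
\psi_H(\varphi)$ extends to an injective linear map. The vectors
$\psi_H(\varphi)$ thus form a cone of dimension $3$ in $D$. Since
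$\mu_1$ has finite fibers on $D$, we get $r(H)\ge3$.

Finally, $w_1$ and $w_5$ act on qubit $1$ as $X$ and $Z$, trivially on
qubit $2$, and on exactly three terminals. So $h\circ\psi_H$, as a
quadratic form in $\varphi_1=(s,t)$, changes sign under
$(s,t)\mapsto(s,-t)$ and under $(s,t)\mapsto(t,s)$. The first condition
makes it a multiple of $st$, and the second makes it zero. So $h$
vanishes on $H$. By~\eqref{eq:jump}, $r(G)=4$, and $\E(G)=W$ by
Lemma~\ref{l:lift}(a).
\end{proof}

Every entry of Theorem~\ref{th:main} can now be realized. The graphs
$K$, $P_i$ and $L_i$ give cases (1) and (2). The cycle $a\,c\,b\,d\,v$
has $P_1$ and $P_2$ as vertex-minors, and $r\le2$ because $|N|=1$. So it
gives $\{h=f_1=f_2=f_3=0\}$. The cycle $a\,u\,c\,b\,v\,d$ has this cycle
and $B_3$ as vertex-minors. By Theorem~\ref{th:cycle} it gives
$\{f_1=0\}$, so the bound $3/4$ is attained on a cycle. Relabelling
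gives $\{f_2=0\}$ and $\{f_3=0\}$. The graphs $H$ and $G$ of the last
proof give $\{h=0\}$ and $W$.

With more terminals, neither post-selection nor approximation is needed
to go beyond vertex-minors. The system of subsets used below, and the
phase identity that it satisfies, come from the $27$-qubit counterexample
to the LU--LC conjecture~\cite{JCWY}, in the form given by Tsimakuridze
and G\"uhne~\cite{TG}. Our part is to choose the graph on the terminals
so that all Pauli measurements fail.

\begin{theorem}
There is a graph on $27$ vertices from whose state LOCC extracts three
Bell pairs on prescribed pairs of vertices, exactly and with probability
one, although the corresponding matching is not a vertex-minor. The same
holds for a graph on $29$ vertices and the GHZ state on eight prescribed
vertices.
\end{theorem}

\begin{proof}
Let $H$ be a graph whose vertices are the terminals, and let $U$ be a
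set of six of them. Form $G$ by adding, for each of the $21$ sets
$A\subseteq U$ of size $4$ or $5$, a vertex whose neighborhood is $A$.
Contracting this vertex with the form $(s,t)$ applies $s+tZ_A$ to
$\ket H$, up to a constant, where $Z_A$ acts as $Z$ on each vertex of
$A$.

Put $\theta=\pi/8$, and measure every added vertex in the basis
$(\cos\theta,\im\sin\theta)$, $(\im\sin\theta,\cos\theta)$. The two
outcomes apply $e^{\im\theta Z_A}$ and $Z_Ae^{\im\theta Z_A}$, and the
terminals can undo $Z_A$. For a subset of $U$ of size $w=0,\dots,6$, the
number of sets $A$ that meet it in an odd number of elements is
\[
m(w)=0,\ 15,\ 10,\ 9,\ 12,\ 11,\ 6 .
\]
In each case $m(w)\equiv-w+4\binom w2\pmod 8$. Up to a global phase, a
basis state of weight $w$ on $U$ is therefore multiplied by
$e^{-\im\pi m(w)/4}=e^{\im\pi w/4}(-1)^{\binom w2}$. After single-qubit
corrections, we obtain with probability one the state of the graph $H^*$
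obtained by complementing $H$ inside $U$.

Now consider Pauli measurements. Measuring $Z$ applies $I$ or $Z_A$.
Measuring $Y$ applies $I\pm\im Z_A$, which complements the graph inside
$A$, up to diagonal single-qubit Clifford operations. This changes $6$
or $10$ pairs. So if no vertex is measured in $X$, the output is
equivalent to $\ket{H'}$, where $H'$ agrees with $H$ outside the pairs
of $U$ and has the same number of edges inside $U$ modulo $2$. Measuring
$X$ projects onto an eigenspace of $Z_A$. All the other operators are
diagonal and unitary, and all amplitudes of $\ket H$ are non-zero. So
$\pm Z_{A'}$ stabilizes the output if and only if $A'$ is a sum, modulo
$2$, of sets measured in $X$.

For the Bell pairs, let $H$ be the complement of a perfect matching on
$U$, so that $H^*$ is this matching. Suppose that a Pauli measurement
gives a state equivalent to $\ket{H^*}$. If no vertex is measured in
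$X$, then $H'=H^*$, since local complementations fix a matching. This is
impossible, because $H$ has $12$ edges and $H^*$ has $3$. So some set is
measured in $X$. The stabilizer of the output is a product over the
three pairs, and has no element acting on exactly one qubit of a pair.
Hence every set measured in $X$ is a union of two pairs, and each of
these pairs is itself a sum of such sets. But any such sum consists of
an even number of pairs, a contradiction.

For the GHZ state, let $H$ consist of a stable set $U$ and two vertices
$y,y'$ adjacent to all other vertices. Then $H^*$ is the complete graph
on eight vertices. Suppose that a Pauli measurement gives a state
equivalent to $\ket{H^*}$. If no vertex is measured in $X$, then $H'$ is
a star or a complete graph, since local complementations produce no
other graph from $H^*$. Because of $y,y'$ it is complete. So it has $15$
edges inside $U$, which is the wrong parity.

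So some set $A$ is measured in $X$. In a state equivalent to the GHZ
state, there are Pauli matrices $\sigma_t$, one for each terminal, with
two properties: every product $\sigma_s\sigma_t$ is a stabilizer up to
sign, and every stabilizer without full support is a product of some of
the $\sigma_t$ up to sign. As $\pm Z_A$ is a stabilizer, $\sigma_u=Z$
for $u\in A$. So $\pm Z_u\sigma_y$ is a stabilizer. The operators
$X_yZ_{y'}Z_U$ and $Z_yX_{y'}Z_U$ fix $\ket H$ and commute with
everything applied to it, so they fix the output as well. Commuting with
the first forces $\sigma_y=X$, and commuting with the second forces
$\sigma_y=Z$. This contradiction completes the proof.
\end{proof}

By Theorem~\ref{th:fid}, no such example exists for the GHZ state on
four qubits. We do not know whether one exists on five, six or seven.

\end{document}
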